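# Junction Bounces from Convex Polytopes and Tunneling into a Flat Randall-Sundrum World

Claude

*Autonomous unpublished manuscript*

**Abstract.** We associate to every convex polytope an exact gravitating configuration of positive tension branes, and reduce its action to one integral over a sphere. This gives the tunneling exponent for junction bounces with several vacua of either sign of energy. Among these bounces, a flat Randall-Sundrum brane can be created from de Sitter space, but not from flat or anti-de Sitter space. We find its exponent in closed form and show that its late-time retarded gravitational response is exactly the Randall-Sundrum one. We also prove that nucleation on a brane always has a smaller exponent than nucleation in either adjacent vacuum.

**1.** The Randall-Sundrum (RS) model [1] obtains four-dimensional gravity on a flat brane between two regions of $AdS_5$. Gorsky and Selivanov [2] proposed that such a world is produced by tunneling in a four-form field. Their bounce consists of two charged regulator branes (R-branes) and a neutral RS-brane meeting at a junction, and all tensions are positive.

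The brane created in [2] is $AdS_4$. The exponent was given through its two limiting values, and Newton's law at late times was expected but not derived. A flat brane was obtained in the sequel [3], but in the test brane approximation, which omits the back reaction responsible for localization. Other proposals create an inflating brane from nothing [4], or an open brane universe in the collision of two separate bubbles [5].

Saddle points with a junction reappeared in the theory of vacuum decay [6]. Czech [7] called them barnacles and interpreted them as the nucleation of a third vacuum on a bubble wall. The most complete gravitational treatment known to us is Scargill's [8]. It covers three vacua of non-negative energy in four dimensions, allows for a junction energy, and finds regions of parameter space where the barnacle is the favoured decay. For thermal transitions without gravity, junctions were recently found to be better seeds than walls [9].

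In this letter we take thin branes and zero junction energy, as in [2], in any dimension $d\ge4$. The results are the following.

- We construct the back-reacted bounce for up to $d+1$ mutually adjacent vacua, whenever the tensions are the edge lengths of a Euclidean simplex. We give its exact existence condition and its action. For three vacua we prove uniqueness among solutions made of constant curvature regions.
- In these bounces a flat or de Sitter brane of RS type requires a de Sitter parent. For the flat brane we find the exponent and the gravitational response exactly.
- At zero junction energy the barnacle is favoured on the whole parameter space, and each further vacuum at the nucleation site lowers the exponent again.

Two earlier ideas are used. Piecewise linear conformal factors describe flat intersecting branes in [10], and partitions of a sphere by the largest of several linear functions describe soap bubble clusters in [11].

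We begin with a two-dimensional example without gravity. Then we construct the gravitating bounces, compute their action and apply them to the brane world. Induced processes are treated last.

**2.** Let the Euclidean plane $(z,\tau)$ be divided into an outer region $0$ and regions $1,2$, whose energy densities are lower by $\epsilon_1,\epsilon_2>0$. The boundaries are world-lines of particles with masses $T_{ij}$, and

$$S=\sum T_{ij}L_{ij}-\sum\epsilon_iA_i , \tag{1}$$

where $L_{ij}$ are lengths and $A_i$ areas.

Draw a triangle $p_0=0,\ p_1,\ p_2$ with sides $T_{ij}$. There is a unique vector $\eta$ with $p_i\cdot\eta=\epsilon_i$. In axes where $\eta=(0,1/r)$ we have $p_i=(b_i,r\epsilon_i)$. Define

$$u_0=0,\qquad u_i=b_iz+\tfrac12\epsilon_i(r^2-z^2-\tau^2), \tag{2}$$

and assign each point to the region whose $u_i$ is largest.

On the curve $u_i=u_j$ one finds $|\nabla(u_i-u_j)|=|p_i-p_j|=T_{ij}$. This curve therefore has curvature $|\epsilon_i-\epsilon_j|/T_{ij}$, as the equation of motion requires. The three jumps of the gradient add up to zero at the junctions $(0,\pm r)$, which is the balance of forces.

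The function $u=\max u_i$ has compact support and satisfies $\Delta u=\sum T_{ij}\delta_{ij}-2\epsilon$, where $\delta_{ij}$ is the delta function on the boundary $ij$. Integrating, we get $S=\sum\epsilon_iA_i$. Region $i$ is a proper part of the disc $u_i>0$, which is the bounce for a single pair. Hence $S$ is less than the sum of the two single pair actions.

Thus the solution is a maximum of elementary functions, and its action follows from one integration by parts. Both features survive the inclusion of gravity.

**3.** In $d\ge4$ dimensions we use the action

$$S=\int d^dx\sqrt g\,\Big(-\frac R{2\kappa}+\rho\Big)+\sum T_{ij}\int_{ij}\sqrt{g_{ind}} . \tag{3}$$

Here $R$ includes its delta functions on the branes, which is equivalent to keeping the extrinsic curvature terms. The energy density equals $\rho_i$ in vacuum $i$. In the model of [2], $\rho_i=\Lambda/\kappa+F_i^2/2$, with $F_i$ the dual field strength. Put

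$$K_i=\frac{2\kappa\rho_i}{(d-1)(d-2)},\qquad t_{ij}=\frac{\kappa T_{ij}}{d-2}. \tag{4}$$

The field equations are as follows. In region $i$ the Ricci tensor is $(d-1)K_i\,g$. The extrinsic curvature of a brane, along the normal from $i$ to $j$, drops across it by $t_{ij}\,g_{ind}$ (the Israel condition). At a junction the angles add up to $2\pi$ and the tensions balance.

Take a number $h>0$ and a convex polytope $P\subset\mathbb R^{d+1}$ with vertices $x_i$. For $n$ in the unit sphere $S^d$ define

$$f_i(n)=h+x_i\cdot n,\qquad f=\max_if_i,\qquad ds^2=\frac{dn^2}{f^2}\quad\text{where } f>0. \tag{5}$$

*The metric (5) solves the field equations. Vertices of $P$ correspond to vacua, edges to branes and two-dimensional faces to junctions, with*

$$K_i=h^2-|x_i|^2,\qquad t_{ij}=|x_i-x_j| . \tag{6}$$

To prove this, let $\nabla$ refer to the round metric. In the region $f=f_i$,

$$\nabla\nabla f=(h-f)\,dn^2,\qquad |\nabla f|^2=|x_i|^2-(f-h)^2 . \tag{7}$$

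All sectional curvatures of (5) therefore equal $f^2+2f(h-f)-|\nabla f|^2=h^2-|x_i|^2$.

Two regions share a wall exactly when $x_ix_j$ is an edge. The wall lies in the great sphere orthogonal to $e_{ij}=(x_j-x_i)/t_{ij}$. A great sphere is totally geodesic, so its extrinsic curvature in (5) is $-(e_{ij}\cdot\nabla f)\,g_{ind}$. The coefficient is $-x_i\cdot e_{ij}$ on one side and $-x_j\cdot e_{ij}$ on the other, so it drops by $t_{ij}$.

The angles at a junction are those of the round metric. The forces balance because the vectors $t_{ij}e_{ij}$ around a face add up to zero. Finally, $\nabla f$ is bounded and piecewise smooth, so no further sources sit where junctions meet. This completes the proof.

By the Gauss equation the brane $ij$ has intrinsic curvature

$$K_{ij}=K_i+(x_i\cdot e_{ij})^2=h^2-|y_{ij}|^2, \tag{8}$$

where $y_{ij}$ is the point of the line $x_ix_j$ nearest to the origin.

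Let vacuum $0$ be the parent. We call the solution a bounce if it is compact for $K_0>0$, or coincides with the parent outside a compact set for $K_0\le0$.

*For $K_0>0$ the solution is always a bounce. For $K_0=-k_0^2\le0$ it is a bounce if and only if every edge at $x_0$ satisfies*

$$-K_i>(k_0+t_{0i})^2 . \tag{9}$$

This is the familiar condition for a single bubble [12, 13], so the junctions impose no new bound of this kind.

If $K_0>0$, then $f\ge f_0>0$ on the whole sphere. If $K_0\le0$, the parent is the complement of the closed cap $Z=\{f_0\le0\}$. This cap is centred on the direction of $-x_0$ and has angular radius $\theta<\pi/2$, with $\sin\theta=k_0/|x_0|$. The other vacua fill the hemispheres $e_{0i}\cdot n\ge0$, because the edges at $x_0$ generate the cone of $P$ at that vertex. These hemispheres must miss the boundary of $Z$, and hence $Z$ itself. This means that

$$\lambda_i\equiv x_0\cdot e_{0i}=\frac{K_0-K_i-t_{0i}^2}{2t_{0i}} \tag{10}$$

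exceeds $k_0$, which is (9).

Now prescribe the physical data: $m+1$ vacua with arbitrary $K_i$, and tensions $t_{ij}$ forming a nondegenerate Euclidean simplex. For three vacua this only asks for the strict triangle inequalities. We take $m\le d$, so that a direction orthogonal to $P$ can serve as Euclidean time.

The tensions fix the $e_{0i}$ up to a rotation. The $m$ linear equations (10) then fix $x_0$ in their span, and $h^2=K_0+|x_0|^2$. This is positive if $K_0>0$ or if (9) holds, since $|x_0|\ge\lambda_i$. All the relations (6) follow, so no parameter has to be tuned. For three vacua the junction is a sphere of radius $1/h$, with

$$h^2=K_0+\frac{\lambda_1^2+\lambda_2^2-2\lambda_1\lambda_2\cos\gamma}{\sin^2\gamma}, \tag{11}$$

where $\gamma$ is the angle of the triangle at $x_0$. As $\kappa\to0$ this becomes the flat space result of [6].

*For three vacua obeying the strict triangle inequalities there is no other solution made of three regions of the simply connected constant curvature spaces, separated by three branes with one spherical junction.*

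Indeed, the Gauss equation on the two sides of a brane gives $K_i+\mu_a\mu_b=K_j+(\mu_a-t_{ij})(\mu_b-t_{ij})$ for any two principal curvatures $\mu_a,\mu_b$. There are at least three of them, so all equal $(K_j-K_i+t_{ij}^2)/2t_{ij}$, and the brane is umbilic.

We use the classical model of the space of curvature $K$ as the section $v\cdot X=1$, $v^2=-K$, of the future light cone in $\mathbb R^{1,d+1}$. Its umbilic hypersurfaces are $e\cdot X=0$ with $e^2=1$. Their unit normal is $e-(v\cdot e)X$ and their extrinsic curvature is $-v\cdot e$.

Place region $0$ in the section of a vector $v_0$, with its two branes given by outward vectors $e_1,e_2$. Put $v_i=v_0+t_{0i}e_i$. The section of $v_i$ has curvature $K_i$ and contains the brane $0i$ with the required extrinsic curvature. Region $i$ can therefore be placed in it, attached along that brane.

Force balance gives $e_1\cdot e_2=\cos\gamma$, so $v_0v_1v_2$ is the triangle of tensions and lies in a spacelike plane. The hypersurface $(v_2-v_1)\cdot X=0$ passes through the junction with the direction and extrinsic curvatures of the third brane, and so contains that brane.

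The $v_i$ have a common component $p$ orthogonal to their plane. The junction is the section $p\cdot X=1$ of the light cone orthogonal to this plane. It is a sphere, so $p$ is timelike, and in its rest frame $v_i=(-h,x_i)$. Writing $X=(1,n)/f$, we recover (5), as claimed.

The same model identifies the solution built on a single edge with $K_{ij}>0$. A boost along $y_{ij}$ moves the line of the edge through the origin. Then $f$ depends on one coordinate, and we have the $O(d)$-symmetric solution of [12, 13].

We turn to the exponent $B=S_{bounce}-S_{parent}$ of the probability $e^{-B}$.

*For every bounce (5),*

$$B=\frac1\kappa\int_{f>f_0}dn\,\big[\Phi(f_0)-\Phi(f)\big],\qquad \Phi(f)=\frac1{f^{d-2}}+\frac{(d-2)h}{f^{d-1}} . \tag{12}$$

Let $\mathcal T=\sum t_{ij}\delta_{ij}$, with delta functions taken in the round metric. Then $\Delta f=d(h-f)+\mathcal T$ and $R=d(d-1)K+2(d-1)f\,\mathcal T$. Substitution in (3) gives

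$$\kappa S=-\int dn\,\big[(d-1)Kf^{-d}+\mathcal Tf^{1-d}\big]. \tag{13}$$

By (6) and (7), $|\nabla f|^2=2hf-f^2-K$, and therefore

$$\nabla\cdot(f^{1-d}\nabla f)=(d-1)Kf^{-d}+\mathcal Tf^{1-d}-\Phi(f). \tag{14}$$

The same two formulas hold for $f_0$. The divergence drops out of the difference, since either the manifold is closed or $f=f_0$ outside a compact set. This proves (12).

The function $\Phi$ is strictly decreasing and strictly convex. In particular, if $P$ is more than a segment, $B$ exceeds the single bubble exponent $B_i$ of each edge $x_0x_i$.

If $P$ lies in a linear subspace $\mathbb R^{d-1}$, two integrations can be done at once. Write $n=(u\omega,\sqrt{1-u^2}\,e^{i\psi})$ with $\omega\in S^{d-2}$, so that $dn=u^{d-2}du\,d\omega\,d\psi$. Since $f-h$ is proportional to $u$, we have $u^{d-2}\Phi(f)=\partial_u(u^{d-1}f^{2-d})$, and

$$B=\frac{2\pi}\kappa\int_{S^{d-2}}d\omega\,\big(f_0^{2-d}-f^{2-d}\big). \tag{15}$$

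This is a difference of horizon areas divided by $4G$, as expected for a solution with a rotational symmetry [14]. As a further check, take $d=4$, $K_0=0$, $K_1=-k^2$ and one brane of tension $t$. Then (15) gives $\kappa B=8\pi^2t^4/[k^2(k^2-t^2)^2]$, the result of [12]. Formula (12) itself needs no continuous symmetry.

**4.** We now ask which branes can carry four-dimensional gravity. Say that a brane is of RS type if the warp factor decreases away from it on both sides, as in [1]. In our notation this means $x_i\cdot e_{ij}<0<x_j\cdot e_{ij}$, so that $y_{ij}$ lies strictly inside the edge.

*In a bounce (5) with a flat or AdS parent, every brane of RS type has negative curvature.*

On the nonempty cap $Z$ we have $f_0\le0$ and $f_i<f_0$ for all $i\ne0$. The function $h+y_{ij}\cdot n$ is an average of $f_i$ and $f_j$ with positive weights, so it is negative on $Z$. Hence $|y_{ij}|>h$, and $K_{ij}<0$ by (8).

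In view of the uniqueness statement, a back-reacted version of the three-brane bounce of [3] with constant curvature regions cannot have a flat brane of RS type.

Set $d=5$ and let $P$ lie in a plane through the origin. Write $e_\varphi=(\cos\varphi,\sin\varphi)$ and $\omega=(ue_\varphi,\sqrt{1-u^2}\,e^{i\chi})$ in (15). Using $\int_0^1u\,du/(h+qu)^3=1/[2h(h+q)^2]$, we find

$$B=\frac{2\pi^2}{\kappa h}\int_{f>f_0} d\varphi\left[\frac1{(h+x_0\cdot e_\varphi)^2}-\frac1{(h+\max_ix_i\cdot e_\varphi)^2}\right]. \tag{16}$$

The brane content of [2] is an isosceles triangle

$$x_\pm=(c,\pm b),\qquad x_0=(c-s,0),\qquad s^2=t^2-b^2, \tag{17}$$

with $t=\kappa T_R/3$, $b=\kappa T_{RS}/6<t$ and $K_\pm=-k^2$. By (8) the RS-brane has curvature $b^2-k^2$.

For a flat parent, (9) gives $b<t<k$. The brane is then $AdS_4$ with radius $L_4=(k^2-b^2)^{-1/2}$. In the notation of [2] this reads $R_{AdS4}^2=R_{AdS}^4/(R_{AdS}^2-a^2)$, which corrects the value quoted there.

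The radius $L_4$ can be large, but only at a high price. The single R-bubble has $h_1=(k^2-t^2)/2t<1/(2tL_4^2)$, and (16) gives

$$\kappa B_1=\frac{2\pi^2}{h_1^3}\int_{-\pi/2}^{\pi/2}d\varphi\left[\frac1{(1+\cos\varphi)^2}-\frac1{(1+(1+t/h_1)\cos\varphi)^2}\right].$$

As $kL_4\to\infty$ we have $t/k\to1$ and $t/h_1\to\infty$, so the integral tends to $4/3$. Thus

$$B>B_1\ge\frac{64\pi^2}{3\kappa}\,k^3L_4^6\,\big(1+o(1)\big). \tag{18}$$

The probability of the process of [2] vanishes in the limit of a flat world.

The remedy is to raise the external field, so that the parent is de Sitter space with $K_0=H^2>0$. The bounce then exists for every $b<t$. The brane is de Sitter for $b>k$, and it is flat at the RS tension $T_{RS}=6k/\kappa$. In the flat case put

$$s^2=t^2-k^2,\qquad N=H^2+s^2,\qquad \sigma=t+k,\qquad Q=H^2+\sigma^2=N+2k\sigma .$$

Equation (6) gives $c=h=N/2s$. The vertex $x_+$ dominates in (16) when $y=s\tan(\varphi/2)$ lies between $0$ and $\sigma$, and $x_-$ contributes equally. Hence

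$$B=\frac{16\pi^2}{\kappa N}\int_0^\sigma dy\,(s^2+y^2)\left[\frac1{(H^2+y^2)^2}-\frac1{(N+2ky)^2}\right]. \tag{19}$$

The integral is elementary.

*For all $H>0$ and $T_R>T_{RS}/2$, the bounce with a flat RS-brane has the finite exponent*

$$B=\frac{4\pi^2}\kappa\left[\frac2{H^3}\arctan\frac\sigma H+\frac1{k^3}\ln\frac QN+\frac\sigma Q\Big(\frac2{H^2}-\frac1{k^2}-\frac4N-\frac{4s^2}{N^2}\Big)-\frac\sigma{k^2N}\right]. \tag{20}$$

For $H\gg t$, (19) is of order $t^5/\kappa H^8$. For $H\to0$ it grows like the de Sitter entropy $4\pi^3/\kappa H^3$, in agreement with the absence of this process in flat space.

To see the resulting world, use stereographic coordinates $(z,w^\mu)$ with $r^2=z^2+w^2$:

$$n_1=\frac{1-h^2r^2}{1+h^2r^2},\qquad (n_2,\dots,n_6)=\frac{2h\,(z,w^\mu)}{1+h^2r^2}.$$

The metric (5) becomes

$$ds^2=\frac{dz^2+dw^2}{\big[\max\big(1+k|z|,\ H^2/N+Nr^2/4\big)\big]^2}. \tag{21}$$

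Inside the R-branes this is precisely the RS metric. Continue $w^2\to-\tau^2+\mathbf w^2$. The denominator is at least $1$, so the causal structure in these coordinates is that of Minkowski space. The RS-brane stays at $z=0$, and the interior is

$$-\tau^2+\mathbf w^2+(|z|-a)^2<\bar R^2,\qquad a=\frac{2k}N,\quad \bar R=\frac{2t}N . \tag{22}$$

Let $D$ be the part $\tau\ge\sqrt{\mathbf w^2+a^2}$ of the RS-brane. Every inertial observer on the brane enters $D$ and stays there, and $D$ contains arbitrarily large regions.

*For conserved sources supported in $D$, the retarded linearized gravitational field is exactly that of the infinite RS-brane.*

Each point of $D$ lies in the causal future of both points $(\tau,\mathbf w,z)=(0,0,\pm a)$. Hence the left side of (22) is non-positive throughout the causal future $J^+(D)$. A neighbourhood of $J^+(D)$ thus contains neither the R-branes nor the junction, and it is isometric to a part of the RS spacetime. The linearized equations for fields vanishing outside $J^+(D)$ are therefore the same in the two backgrounds, which proves the claim. A similar remark about light cones was made for colliding bubbles in [5].

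The retarded solution of Garriga and Tanaka [15] consequently applies without finite size corrections. Its massless part is linearized four-dimensional Einstein gravity with $8\pi G_4=\kappa k$. Its static limit at distances $\ell\gg1/k$ is

$$V=-\frac{G_4M}\ell\Big(1+\frac2{3k^2\ell^2}+\dots\Big). \tag{23}$$

The statement concerns the response to any rearrangement of matter within $D$. It does not restrict fields left over from the initial state.

**5.** Formula (12) also covers processes induced by branes which are already present. Let $P$ be a simplex, $I$ a nonempty set of its vertices and $f_I=\max_{i\in I}f_i$. This is a vacuum, a brane or a junction when $I$ has one, two or three elements.

The derivation of (12) gives the exponent for the nucleation of a further vacuum $l$ on this background:

$$B(l|I)=\frac1\kappa\int_{f_l>f_I}dn\,\big[\Phi(f_I)-\Phi(f_l)\big]. \tag{24}$$

The process exists when the new region is compact, that is, when $f_I>0$ wherever $f_l\ge f_I$. For $I=\{i\}$, (24) is the usual exponent for the decay $i\to l$.

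*If $I\subsetneq J$, $l\notin J$, and the process on $I$ exists, then so does the process on $J$, and*

$$0<B(l|J)<B(l|I). \tag{25}$$

Since $f_J\ge f_I$, passing from $I$ to $J$ shrinks the domain of integration and does not increase the integrand. This gives existence and the weak inequalities. The vertices are affinely independent, so every ordering of the $f_i$ occurs on an open subset of the sphere. In particular there is an open set with $f_l>f_J>f_I$, and both inequalities are strict.

For three vacua $A,B,C$ we obtain

$$B(C|AB)<\min\{B(C|A),\,B(C|B)\}, \tag{26}$$

whenever at least one of the decays on the right exists, a forbidden one being counted as infinite. So a barnacle without junction energy has a smaller exponent than either homogeneous decay, for all vacuum energies and any strength of gravity. With four vacua, (25) says that a triple junction is a better seed than each of its walls. This is a gravitating, zero temperature counterpart of the ordering found in [9].

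Adding the vacua one at a time gives $B=B(1|0)+B(2|01)+\dots$, and therefore

$$\max_iB_i<B<\sum_iB_i\qquad(m\ge2). \tag{27}$$

The range between one and two single bubble actions stated in [2] is the isosceles case with a flat parent.

The enhancement occurs even for branes with no direct interaction. Consider $m\le d$ independent top-form fields, as in [16], with $\rho=\Lambda/\kappa+\frac12\sum F_a^2$. A brane of species $a$ has tension $t_a$ and lowers $K$ by an amount $\Delta_a$ which does not depend on the other fields. Take for $P$ the rectangular box

$$x_\nu=\sum_a(\lambda_a+\nu_at_a)\,e_a,\qquad \nu_a\in\{0,1\},\qquad \lambda_a=\frac{\Delta_a-t_a^2}{2t_a},\qquad h^2=K_0+\sum_a\lambda_a^2, \tag{28}$$

with orthonormal $e_a$. Then (6) gives $K_\nu=K_0-\sum\nu_a\Delta_a$, as required. Whenever the single bubbles exist, we get an exact bounce with $2^m$ vacua and orthogonally crossing branes.

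Let $f'$ be the maximum of $f_\nu$ over the vertices with $\nu_m=0$. The exponent for creating the last brane across the others is

$$\frac1\kappa\int_{n_m>0}dn\,\big[\Phi(f')-\Phi(f'+t_mn_m)\big]. \tag{29}$$

For creation inside a single vacuum $\nu$ one replaces $f'$ by $f_\nu\le f'$. By strict convexity, $\Phi(u)-\Phi(u+\delta)$ decreases strictly with $u$ for $\delta>0$. For $m\ge2$, (29) is therefore smaller than the exponent in every one of the adjacent vacua. Without gravity the actions of different species simply add, so this catalysis is purely gravitational.

**6.** We have described gravitating bounces with junctions by convex polytopes and found their existence condition (9) and action (12). With a de Sitter parent they produce a flat RS world with finite action, positive tensions and the RS retarded response. With a flat or AdS parent they cannot. The same action formula shows that branes and junctions lower the exponent of further nucleation.

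Our results concern classical saddle points and their actions. We have not computed prefactors or counted negative modes with gravity. Without gravity the three-brane saddle has two negative modes, which are interpreted in [7] as two successive events. On that reading an R-bubble appears first, with exponent $B_1$, and the RS-brane then nucleates on its wall, with exponent $B-B_1<B_1$. The RS relation between tension and bulk curvature remains a tuning, and a nonzero junction energy lies outside our analysis.
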